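\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\LL{\mathbb{L}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\1{\mathbf{1}}
\def\Cov{\mathrm{Cov}}
\def\Id{\mathrm{Id}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Convex order bounds and central limit theorems for long memory Gaussian subordinated arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sum of Banach space valued functions of a non-stationary long memory Gaussian moving average is shown to be dominated, in the convex order, by a constant multiple of an explicit sum of independent random vectors. The functions need only be square integrable, with a Hermite rank satisfying the Breuer-Major condition. The constant does not depend on the number of terms, the functions, the space or the convex functional. The independent terms carry Weibull multipliers, whose critical tail exponent is determined. A maximal Rosenthal inequality for matrices and a central limit theorem for triangular arrays in separable Banach spaces follow. They are applied to Gram matrices of long memory designs and to locally stationary processes.
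\end{abstract}

\section{Introduction}

This paper compares sums of functions of strongly dependent Gaussian vectors with sums of independent variables. Let $X_1,\dots,X_n$ be standardized Gaussian vectors given by a moving average, not necessarily stationary, with coefficients $O(|i-j|^{-(1+D)/2})$, where $0<D<1$. The correlations are then $O(|i-j|^{-D})$. Let $f_1,\dots,f_n$ take values in a Banach space and have Hermite rank at least $m>1/D$. The main result (Theorem \ref{main} of Section \ref{moment}) states that
\begin{equation}\label{intro}
\E\,\Phi\Big(\sum_{i=1}^n f_i(X_i)\Big)\le \E\,\Phi\Big(C\sum_{i=1}^n M_i\Big)\qquad\mbox{for every continuous convex }\Phi .
\end{equation}
The $M_i$ are independent and symmetric. Each $M_i$ is built from $f_i$ alone, and its moments of order $p\ge2$ are controlled by those of $f_i(X_i)$. Thus, once finitely many Hermite terms are removed, every upper bound for convex functionals of independent sums becomes available under long memory. This includes maximal inequalities, matrix inequalities and bounds for suprema of empirical processes.

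The second result (Theorem \ref{clt} of Section \ref{secCLT}) is a central limit theorem (CLT) for triangular arrays with values in a separable Banach space. Section \ref{optimal} shows that the features of (\ref{intro}) which have no counterpart for independent data cannot be avoided. Two applications are given in Section \ref{appl}.

\medskip
Moment bounds have accompanied the CLT of Breuer and Major (1983) and Arcones (1994) because they yield tightness and almost sure convergence. Taqqu (1977) and Bardet and Surgailis (2013) obtained them for integer moments from the diagram formula; see also Soulier (2001). Nourdin and Nualart (2020) treated all $p>2$ by Meyer's inequalities. The case $p=2$ of the maximal inequality and of the functional CLT was settled only recently: see Mansanarez {\it et al.} (2026), Milesis and Zheng (2026) and Ben Hariz (2026). These bounds concern real valued sums and one moment at a time. Suprema over classes of functions are then handled by chaining, for half-lines (Dehling and Taqqu, 1989) or under bracketing conditions (Arcones, 1994; Buchsteiner, 2016).

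A direct comparison with independent variables is known for Laplace transforms (Klein {\it et al.}, 1982; Chen {\it et al.}, 2015). Its constant is at best the largest eigenvalue of the correlation matrix. This is typically of order $n^{1-D}$ here, and it does not improve with the Hermite rank. In form, (\ref{intro}) is closest to the convex order comparison of subgaussian vectors with Gaussian ones in van Handel (2025), which we do not use.

\medskip
Our assumption on the Gaussian vectors is the coefficient bound of the long memory model in Bardet and Surgailis (2013, Section 5.2), without any regularity in time. It is stronger than the covariance conditions under which the scalar bounds above are proved. Some strengthening is necessary: for $D<1/2$, covariance decay alone does not imply (\ref{intro}).

The proof uses neither diagrams nor chaining. We split the sum according to dyadic scales. The typical fluctuations at each scale are compared with Gaussian ones, and an atypical block is charged to a single large term of the independent sum. Three devices are borrowed: the random dyadic grids of Nazarov {\it et al.} (2003), the paving theorem of Marcus {\it et al.} (2015), and the Maurey-Pisier inequality (Pisier, 1986).

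\medskip
\noindent{\bf Notation.} $Z$ is a standard Gaussian vector in $\R^\nu$ and $\gamma$ is its law. The letters $r,r_i$ denote independent random signs, independent of everything else. $\B$ is a real separable Banach space. For matrices, $\|\cdot\|$ is the spectral norm and $\le$ is the positive semidefinite order. The positive constants $C,c$ may differ between occurrences.

\section{A moment bound in the convex order}\label{moment}

Let $\LL^2$ be the space of Borel functions $f:\R^\nu\to\B$ with $\E\|f(Z)\|^2<\infty$. Such a function has {\it Hermite rank at least $m$} if $\E[f(Z)P(Z)]=0$ for all real polynomials $P$ of degree less than $m$. Any $f\in\LL^2$ acquires this property when the terms of degree less than $m$ are removed from its Hermite expansion. Put
$$
f^\sharp(x):=\e^{-|x|^2/3}f(\sqrt2\,x).
$$
Since $\sqrt2Z$ has density $2^{-\nu/2}\e^{|x|^2/4}$ with respect to $\gamma$,
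\begin{equation}\label{sharp}
\E\|f^\sharp(Z)\|^p\le\E\|f(Z)\|^p\qquad(p\ge3/2).
\end{equation}

Let $(\varepsilon_j)_{j\in\Z}$ be independent standard Gaussian vectors of arbitrary finite dimensions. We consider $\R^\nu$-valued vectors
\begin{equation}\label{MA}
X_i=\sum_{j\in\Z}a_{ij}\varepsilon_j,\qquad \Cov(X_i)=\Id,\qquad \|a_{ij}\|\le K(1+|i-j|)^{-(1+D)/2}\qquad(1\le i\le n),
\end{equation}
where $0<D<1$ and the matrices $a_{ij}$ are otherwise arbitrary. Examples are Gaussian FARIMA and Gegenbauer processes, and fractional Gaussian noise with Hurst index $1-D/2$. We have
\begin{equation}\label{cov}
\|\Cov(X_i,X_j)\|\le\sum_{k\in\Z}\|a_{ik}\|\,\|a_{jk}\|\le C(1+|i-j|)^{-D}.
\end{equation}
For an integer $m>1/D$ define
$$
\beta_*:=\min\Big\{D,\ \frac{2(mD-1)}{m(1+D)-2}\Big\}.
$$

\begin{thm}\label{main}
Assume (\ref{MA}), $mD>1$ and $0<\beta<\beta_*$. Let $f_1,\dots,f_n\in\LL^2$ have Hermite rank at least $m$. Put
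$$
M_i:=\xi_if_i(Z_i)+\xi_i'f_i^\sharp(Z_i'),\qquad M:=\sum_{i=1}^nM_i,
$$
where all the variables $Z_i,Z_i',\xi_i,\xi_i'$ are independent, $Z_i,Z_i'$ are copies of $Z$, and $\xi_i,\xi_i'$ are copies of a symmetric variable $\xi$ with $\P(|\xi|>t)=\e^{-t^\beta}$. Then for every continuous convex $\Phi:\B\to\R$,
\begin{equation}\label{mainineq}
\E\,\Phi\Big(\sum_{i=1}^nf_i(X_i)\Big)\le\E\,\Phi(CM),
\end{equation}
where $C$ depends only on $\nu,K,D,m,\beta$.
\end{thm}

The inequality fails for $\beta>\beta_*$ (Proposition \ref{opt}). We do not know whether it holds for $\beta=\beta_*$.

\medskip
The proof rests on five lemmas. Write $U\preceq V$ if $\E\Phi(U)\le\E\Phi(V)$ for all continuous convex $\Phi$. The following rules are consequences of Jensen's inequality.
\begin{itemize}
\item[(R1)] $\E[V|\mathcal F]\preceq V$. The relation $\preceq$ can be checked conditionally on a $\sigma$-field, and it is preserved by sums of independent terms. Adding an independent centered term increases a variable. In particular, centered Gaussian vectors with ordered covariances are ordered, and so are their linear images.
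\item[(R2)] If $\E V=0$ and $U_k\preceq c_kV$ with $c_k\ge0$ and $\sum c_k\le c$, then $\sum U_k\preceq cV$, whatever the joint law of the $U_k$.
\item[(R3)] For symmetric $U,V$ it suffices to consider even $\Phi$ with $\Phi(0)=0$. We call these {\it test functions}. They are nonnegative and $\Phi(ty)/t$ is nondecreasing in $t>0$. Hence $c\,\Phi(y)\le\Phi(cy)$ for $c\ge1$.
\end{itemize}
Given a test function, put $\Psi_i(t):=\E\Phi(tf_i(Z))+\E\Phi(tf_i^\sharp(Z))$ for $t\ge0$. This function is nondecreasing and vanishes at $0$. Therefore, for random variables $\rho,w\ge0$ and numbers $C_0\ge1$, $\delta>0$,
\begin{equation}\label{tail}
\E[\rho\1\{w>t\}]\le C_0\e^{-(t/\delta)^\beta}\ \ \forall t\ge0
\quad\Longrightarrow\quad
\E[\rho\Psi_i(w)]\le C_0\E\Psi_i(\delta|\xi|)\le\E\Phi(2C_0\delta M_i).
\end{equation}

Fix $\theta\in(\beta,\beta_*)$. Choose $\eta>0$ so small that, with $\sigma:=(1-D+5\eta)/(2m-2)$,
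\begin{equation}\label{param}
\theta<D-5\eta,\qquad m\sigma<1/2,\qquad \theta(1-m\sigma)<D-5\eta-2\sigma .
\end{equation}
This is possible because for $\eta=0$ these inequalities say that $mD>1$ and $\theta<\beta_*$. The letters $b,b'$ denote {\it scales}, that is, elements of $\{1,2,4,\dots\}$. Put $\Lambda:=\sum_bb^{-\eta}$ and $\lambda:=1/(512\Lambda^2)$. Until the end of the proof, all constants depend only on $\nu,K,D,m,\beta$.

\begin{lem}\label{reduction}
There is a random set $I\subset\{1,\dots,n\}$, independent of $(\varepsilon_j)$, which contains each index with the same probability $p\ge c$ and whose realizations have the following properties.
\begin{enumerate}
\item[(i)] There are nested partitions of $\Z$ into intervals of length $b$, called $b$-blocks, one partition for each scale. For $i\in I$, the sum $X_i^b:=\sum_j a_{ij}\varepsilon_j$ over the $b$-block containing $i$ satisfies $\|\Cov(X_i-X_i^b)\|\le Cb^{-D+\eta}$.
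\item[(ii)] The covariance matrix $R$ of $(X_i)_{i\in I}$ satisfies $R\ge(1-\lambda)\Id$.
\item[(iii)] $R\le(1-\lambda)\Id+\Cov(L)$, where $L=\sum_bL^b$ is a sum of independent centered Gaussian vectors $L^b=(L_i^b)_{i\in I}$. The restrictions of $L^b$ to distinct $b$-blocks are independent, and $\|\Cov(L_i^b)\|\le2\lambda b^{-D+3\eta}$.
\end{enumerate}
\end{lem}

\pf Form the $2b$-blocks by merging adjacent $b$-blocks in pairs, choosing one of the two possible ways by a fair coin. The law of these partitions is translation invariant. An index lies at distance less than $b^{1-\eta}$ from the complement of its $b$-block with probability at most $2b^{-\eta}$. Call the index good if this happens for no $b\ge b_*$. For a large constant $b_*$, each index is good with the same probability, which is at least $1/2$. Good indices satisfy (i), by (\ref{MA}).

For (ii), regard $A=(a_{ij})$ as an operator. Let $A_i$ be its $i$th block row, $E_j$ the projection onto the coordinates of $\varepsilon_j$, and $P$ the spectral projection of $A^\intercal A$ on $(\Theta,\infty)$. Then
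$$
\|PE_j\|^2\le\Theta^{-1}\|AE_j\|^2\le\Theta^{-1}\sum_i\|a_{ij}\|^2\le C/\Theta .
$$
Splitting $A_i$ at $|i-j|=l$ gives $\|A_iP\|\le Cl\Theta^{-1/2}+Cl^{-D/2}$. Choose $l$ and then $\Theta$ so that $\|A_iP\|^2\le\lambda/2$. The matrix $R^0:=A(\Id-P)A^\intercal\le AA^\intercal$ has norm at most $\Theta$, and its diagonal blocks are at least $(1-\lambda/2)\Id$.

By Marcus {\it et al.} (2015), for every $\delta>0$ there is $N(\delta)$ such that the indices of any square matrix $T$ with zero diagonal can be split into $N(\delta)$ sets, on each of which the principal submatrix has norm at most $\delta\|T\|$. Apply this to the $\nu^2$ scalar $n\times n$ matrices that make up the off-diagonal blocks of $R^0$, and take the common refinement. We obtain a bounded number of parts, on each of which the off-diagonal part of $R^0$ has norm at most $\lambda/2$. Every subset of such a part satisfies (ii).

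Split the parts further by residues modulo a large scale $b_0$. Let $I$ be the set of good indices of a uniformly chosen part. The vectors $X_i^{b_0}$, $i\in I$, are independent, so $\Cov(X^{b_0})\le\Id$. If $(1+\lambda)^{-1}+\sum_{b>b_0}b^{-\eta}\le1$, the Cauchy-Schwarz inequality gives
$$
R\le(1+\lambda)\Id+\sum_{b>b_0}b^\eta\,\Cov(X^b-X^{b/2}).
$$
Take $\Cov(L^1)=2\lambda\Id$, $L^b=0$ for $1<b\le b_0$, and $\Cov(L^b)=b^\eta\Cov(X^b-X^{b/2})$ for $b>b_0$. In the last case (i) gives $\|\Cov(L_i^b)\|\le Cb^{-D+2\eta}$, which implies (iii) for $b_0$ large. \eop

Fix a realization of $I$. The next lemma is the only place where the Hermite rank is used.

\begin{lem}\label{gradient}
Let $\Sigma$ be a covariance matrix with $\|\Sigma\|\le1/256$, and let $g(u):=\E f_i(u+(\Id-\Sigma)^{1/2}Z)$. For every test function and all $u,v\in\R^\nu$,
$$
\Phi\big(g'(u)v\big)\le\e^{20|u|^2}\,\Psi_i\big(C|v|\min(1,U)^{m-1}\big),\qquad U:=|u|+\|\Sigma\|^{1/2}.
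$$
\end{lem}

\pf Jensen's inequality gives two bounds for an integral $y=\int f_ik\,\d\gamma$:
\begin{align}
|k(x)|\le t\,\e^{|x|^2/12}\quad&\Longrightarrow\quad\Phi(y)\le\E\Phi\big(2^{\nu/2}tf_i^\sharp(Z)\big),\label{J1}\\
\textstyle\int|k|\,\d\gamma\le t\ \mbox{ and }\ |k|\le\rho t\quad&\Longrightarrow\quad\Phi(y)\le\rho\,\E\Phi\big(tf_i(Z)\big).\label{J2}
\end{align}
For the first, note that $y=2^{\nu/2}\E[f_i^\sharp(Z)k(\sqrt2Z)\e^{-|Z|^2/6}]$. For the second, integrate with respect to the subprobability $|k|\,\d\gamma/t$. Now $g'(u)v=\int f_i(x)k(u,\Sigma,x)\gamma(\d x)$, where
$$
k(u,\Sigma,x)=\frac{v^\intercal(\Id-\Sigma)^{-1}(x-u)}{\det(\Id-\Sigma)^{1/2}}
\exp\Big\{\tfrac12|x|^2-\tfrac12(x-u)^\intercal(\Id-\Sigma)^{-1}(x-u)\Big\}.
$$

Suppose that $|u|\le1/16$, so that $U\le1/8$. We may assume $U>0$, since otherwise $g'(u)=0$. The function $z\mapsto k(zu/U,z^2\Sigma/U^2,x)$ is analytic on the complex disc $|z|\le1/4$. There $\|(\Id-z^2\Sigma/U^2)^{-1}-\Id\|\le1/15$, so the function is bounded by $C|v|\e^{|x|^2/12}$. Its Taylor coefficient of order $q$ is a polynomial in $x$ of degree at most $q+1$. Hence the terms with $q\le m-2$ integrate to zero against $f_i$. By Cauchy's estimates, the remainder at $z=U$ is at most $C|v|U^{m-1}\e^{|x|^2/12}$, and (\ref{J1}) applies.

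Suppose that $|u|>1/16$. We have $\int|k|\,\d\gamma\le C|v|$ and $|k|\le C|v|\,|x-u|\,\e^{|x||u|-|u|^2/2}$. The last bound is at most $C|v|\e^{|x|^2/12}$ on $\{|x|\ge20|u|\}$, and at most $C|v|\e^{20|u|^2}$ on the complement. Apply (\ref{J1}) and (\ref{J2}) to the two parts $y_1,y_2$ of the integral, and use $\Phi(y_1+y_2)\le\Phi(2y_1)+\Phi(2y_2)$. \eop

Put $u_i^b:=\sum_{b'\ge b}L_i^{b'}$, $\Sigma_i^b:=\Cov(u_i^b)$ and $g_i^b(u):=\E f_i(u+(\Id-\Sigma_i^b)^{1/2}Z)$. By Lemma \ref{reduction}(iii) and (\ref{param}),
$$
\|\Sigma_i^b\|\le2\lambda\Lambda\le1/256,\qquad \|\Sigma_i^b\|^{1/2}\le Cb^{-\sigma}.
$$

\begin{lem}\label{smooth}
$\sum_{i\in I}g_i^1(L_i)\preceq CM$.
\end{lem}

\pf The variables $\sum_ig_i^b(u_i^b)$ form a reverse martingale in $b$, with limit $\sum_i\E f_i(Z)=0$. Thus $\sum_ig_i^1(L_i)=\sum_bT_b$, where $T_b:=\sum_i\{g_i^b(u_i^b)-g_i^{2b}(u_i^{2b})\}$.

The Maurey-Pisier inequality (Pisier, 1986, Theorem 2.2) states that $F(G)-\E F(G)\preceq\frac\pi2F'(G)\tilde G$ for a smooth $\B$-valued $F$, a centered Gaussian vector $G$ and an independent copy $\tilde G$. Applied conditionally on the scales larger than $b$, it gives
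$$
T_b\preceq\frac\pi2\sum_{i\in I}y_i,\qquad y_i:=(g_i^b)'(u_i^b)\tilde L_i,
$$
where $\tilde L$ is an independent copy of $L^b$. Fix $b$. For blocks $Q$ of length $|Q|\ge b$ put
$$
\zeta_Q:=|Q|^\eta\max_{i\in I\cap Q}|L_i^{|Q|}|,\qquad\mbox{so that}\qquad |u_i^b|\le\Lambda\max_{Q\ni i}\zeta_Q .
$$
The last maximum is attained, since $\zeta_Q\to0$ almost surely as $|Q|\to\infty$. Call $i$ calm if it is at most $b^{-\sigma}$.

\smallskip
{\it Calm indices.} Condition on all the $L^{b'}$. The covariance of $\tilde L$ is block diagonal, with norm at most $b^{1-D+3\eta}$. By (R1) we may replace $\tilde L_i$ in the sum over calm indices by $b^{(1-D+3\eta)/2}G_i$, with independent standard Gaussian $G_i$. For calm $i$, Lemma \ref{gradient} applies with $|u|\le\Lambda$ and $U\le Cb^{-\sigma}$. Moreover $b^{(1-D+3\eta)/2}b^{-(m-1)\sigma}=b^{-\eta}$. So the expectation of a test function of the new $i$th term is at most
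$$
C\,\E\Psi_i(Cb^{-\eta}|G_i|)\le\E\Phi(Cb^{-\eta}M_i),
$$
by (\ref{tail}). The new terms are conditionally independent and symmetric. Hence $\sum_{i\ {\rm calm}}y_i\preceq Cb^{-\eta}M$.

\smallskip
{\it Other indices.} Put $s_Q:=\max(\zeta_Q,\,b^\eta\max_{i\in I\cap Q}|\tilde L_i|)$ if $|Q|=b$, and $s_Q:=\zeta_Q$ if $|Q|>b$. Assign each index that is not calm to the smallest block $Q\ni i$ maximizing $s_Q$. Let $y_Q$ be the sum of the $y_i$ assigned to $Q$. For $|Q|=b'$ put
$$
w_Q:=b's_Q\min(1,s_Q)^{m-1}\1\{s_Q>b'^{-\sigma}\},\qquad \rho_Q:=\e^{20\Lambda^2s_Q^2}.
$$
If $i$ is assigned to $Q$, then $s_Q>b^{-\sigma}\ge b'^{-\sigma}$, $|\tilde L_i|\le s_Q$ and $|u_i^b|\le\Lambda s_Q$. Convexity and Lemma \ref{gradient} give
\begin{equation}\label{onejump}
\Phi(y_Q)\le\frac1{b'}\sum_{i\in I\cap Q}\rho_Q\Psi_i(Cw_Q).
\end{equation}

We claim that $w_Q^\theta\le s_Q^2b'^{D-5\eta}$. Indeed, by (\ref{param}) the inequality $(b's^m)^\theta\le s^2b'^{D-5\eta}$ holds at $s=b'^{-\sigma}$ and at $s=1$, hence in between. For $s\ge1$ we have $(b's)^\theta\le s^2b'^{D-5\eta}$. Since $1/(8\lambda)\ge1+20\Lambda^2$, the claim and Lemma \ref{reduction}(iii) yield
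$$
\E\big[\rho_Q\e^{w_Q^\theta}\big]\le\E\exp\big\{s_Q^2b'^{D-5\eta}/(8\lambda)\big\}\le2^{1+\nu/2}b'.
$$
Also, either $w_Q=0$ or $w_Q\ge b'^{1-m\sigma}\ge\sqrt{b'}$. Choose $\delta>0$ with $(1+2\delta)\beta<\theta$. Then for all $t\ge0$,
$$
\E[\rho_Q\1\{w_Q>t\}]\le Cb'\e^{-\max(t,\sqrt{b'})^\theta}\le C\e^{-(b'^\delta t)^\beta}.
$$

Now condition on the scales larger than $b'$. This does not change the law of $s_Q$ for $|Q|=b'$. The variables $y_Q$, $|Q|=b'$, become independent. They are symmetric, as one sees by changing the sign of $\tilde L$. By (\ref{onejump}) and (\ref{tail}), $y_Q\preceq Cb'^{-\delta}\sum_{i\in I\cap Q}M_i$ conditionally. Hence $\sum_{|Q|=b'}y_Q\preceq Cb'^{-\delta}M$.

Summing over $b'\ge b$ by (R2), we obtain $T_b\preceq C(b^{-\eta}+b^{-\delta})M$. A further summation over $b$ proves the lemma. \eop

Lemma \ref{smooth} deals with smoothed functions. What remains is a sum with random signs, which we treat by Poisson sampling. For $z=(i,x)\in I\times\R^\nu$ write $f(z):=f_i(x)$. Let $\mu$ be the product of the counting measure on $I$ and $\gamma$. For finite measures $\kappa$ on $I\times\R^\nu$ and $\pi$ on $(0,\infty)$, let $\Pi[\kappa;\pi]$ be the sum of $r\,tf(z)$, with independent signs, over the points $(z,t)$ of a Poisson process of intensity $\kappa\otimes\pi$. If $\kappa$ is random, the process is drawn conditionally on $\kappa$. We write $\Pi[\kappa]$ when $\pi$ is the unit mass at $1$. We write $\Pi^*[A]$ when $\kappa=\mu|_A$ and $\pi$ is the law of $|\xi|$.

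These variables are additive in $\kappa$. By (R1) and (R2) they increase with $\kappa$ for the order $\preceq$, and $\Pi[k\kappa;\pi]\preceq k\Pi[\kappa;\pi]$ for integers $k\ge1$. By coupling the marks $t$, they also increase with the tail function of $\pi$. Finally, let $|\cdot|$ denote total mass. Considering the event that there is exactly one point, we get for nonrandom $\kappa$ and any test function
\begin{equation}\label{onepoint}
\E\Phi(\Pi[\kappa;\pi])\ge\e^{-|\kappa||\pi|}\iint\Phi(tf(z))\,\kappa(\d z)\pi(\d t).
\end{equation}

\begin{lem}\label{cox}
Let $N\ge1$ and let $C_0\ge1$ be an integer. If a random measure $\kappa$ satisfies $|\kappa|\le C_0N$ and $\E\kappa\le C_0\e^{-N^\theta}\mu|_A$, then $\Pi[\kappa]\preceq 6\e C_0^2N^{1-\theta/\beta}\,\Pi^*[A]$.
\end{lem}

\pf If the process has $k\ge1$ points, then $\Phi(\Pi[\kappa])\le k^{-1}\sum_z\Phi(kf(z))$. Let $P$ be a Poisson variable of mean $C_0N$, and put $\pi(\{k\}):=\P(P+1=k)/k$. Mecke's formula and the monotonicity of $\Phi(ky)/k$ give
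$$
\E\Phi(\Pi[\kappa])\le\iint\Phi(tf(z))\,\E\kappa(\d z)\,\pi(\d t).
$$
Since $|\pi|\le1/(C_0N)$, we have $|\E\kappa||\pi|\le1$. So (\ref{onepoint}) shows that
$$
\Pi[\kappa]\preceq\e\,\Pi[\E\kappa;\pi]\preceq\e C_0\,\Pi[\mu|_A;\e^{-N^\theta}\pi].
$$
Next, $\pi(t,\infty)\le\min(1,\e^{3C_0N-t})$. Treating $t\le6C_0N$ and $t>6C_0N$ separately, we find
$$
\e^{-N^\theta}\pi(t,\infty)\le\exp\big\{-N^\theta\big(t/(6C_0N)\big)^\beta\big\}=\P\big(6C_0N^{1-\theta/\beta}|\xi|>t\big).
$$
The lemma follows. \eop

By Lemma \ref{reduction}(ii), $(X_i)_{i\in I}$ has the law of $Y+\sqrt{1-\lambda}\,G$, where $G$ is standard Gaussian, $Y$ is centered Gaussian with covariance $R-(1-\lambda)\Id$, and $Y,G$ are independent. In this representation the $X_i$ are independent given $Y$.

\begin{lem}\label{signs}
$\sum_{i\in I}r_if_i(X_i)\preceq CM$.
\end{lem}

\pf Write $\Pi^*:=\Pi^*[I\times\R^\nu]$. We first check that $\Pi^*\preceq CM$. Let $w$ be the sum of the marks at site $i$. By convexity, $\E\Phi(\Pi^*[\{i\}\times\R^\nu])\le\E\Psi_i(w)$. The subadditivity of $t^\beta$ gives $\E\e^{w^\beta/2}\le\e$, so (\ref{tail}) applies. It is therefore enough to dominate the sum in the lemma by $C\Pi^*$.

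Put $\ell_b:=b^{(\theta+\eta)/2}$ and fix a large scale $b_1$. Each requirement that $b_1$ be large involves only constants that do not depend on $b_1$. Partition $\R^\nu$ into the sets
$$
A_{b_1}:=\{|x|<\ell_{2b_1}\},\qquad A_b:=\{\ell_b\le|x|<\ell_{2b}\}\quad(b>b_1).
$$
On $A_b$ we have $|x|^2\le2\ell_b^2$, and so $\d x\le C\e^{\ell_b^2}\gamma(\d x)$.

\smallskip
{\it Step 1: blurring.} Let $\kappa$ be the random measure with density $\ell_b^\nu\1\{|x-X_i|\le1/\ell_b\}$ at $(i,x)$, for $x\in A_b$. Its mass at each site is at most $C$. Given $Y$, the density $p$ of $X_i$ satisfies $p(x+h)+p(x-h)\ge2p(x)/\e$ for $|h|\le1$. Hence the conditional law of $X_i$ is at most $C$ times the conditional mean of $\kappa$ at site $i$. By (\ref{onepoint}), (R3) and conditional independence,
$$
\sum_{i\in I}r_if_i(X_i)\preceq C\,\Pi[\kappa].
$$
This relation involves only the law of $(X_i)$, so we now return to the representation (\ref{MA}).

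\smallskip
{\it Step 2: localization.} For $b'>b\ge b_1$ put $t_{b,b'}:=(2^\eta-1)(b/b')^\eta/\ell_b$, so that $\sum_{b'>b}t_{b,b'}=1/\ell_b$. For a block $Q$ of length $b'\ge b$, let $\kappa_{b,Q}$ be the measure on $(I\cap Q)\times A_b$ with density
$$
\ell_b^\nu\,\1\{|x-X_i^{b'}|\le2/\ell_b\}\,\1\{|X_i^{b'}-X_i^{b'/2}|>t_{b,b'}\},
$$
the last indicator being omitted when $b'=b$. This measure depends only on $(\varepsilon_j)_{j\in Q}$.

For given $i$ and $b$, the last indicator vanishes for all large $b'$, by the Borel-Cantelli lemma. Take the largest $b'$ for which it does not vanish, or $b'=b$ if there is none. Then $|X_i-X_i^{b'}|\le1/\ell_b$. Therefore
$$
\kappa\le\sum_{b\ge b_1}\ \sum_{|Q|\ge b}\kappa_{b,Q}.
$$

\smallskip
{\it Step 3: mean and mass.} We have $\frac12\Id\le\Cov(X_i^{b'})\le\Id$. The standard Gaussian density varies by a bounded factor on the ball of radius $2/\ell_b$ around a point of $A_b$. Hence $\E\kappa_{b,Q}\le C\mu$.

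Let $b'>b$, and condition on $X_i^{b'}=y$ with $|y|\le2\ell_b$. The increment $X_i^{b'}-X_i^{b'/2}$ is independent of $X_i^{b'/2}$. Its conditional covariance has norm at most $Cb'^{-D+\eta}$. Its conditional mean has length at most $Cb'^{-D+\eta}\ell_b$, which is less than $t_{b,b'}/2$ by (\ref{param}). Since $t_{b,b'}^2b'^{D-\eta}\ge c(b'/b)^\theta b'^\eta$, we obtain
\begin{equation}\label{far}
\E\kappa_{b,Q}\le C\e^{-N^\theta}\mu,\qquad N:=b'^{1+\eta}/b\qquad(|Q|=b'>b).
\end{equation}

For $b>b_1$ let $H_{b,Q}$ be the number of $j\in I\cap Q$ with $|X_j^{b'}|\ge\ell_b/2$. Then $|\kappa_{b,Q}|\le CH_{b,Q}$. For an integer $k$ with $b'/b\le k\le|I\cap Q|$, let $F$ be the average of the $k$ largest values $|X_j^{b'}|$, $j\in I\cap Q$. By the second inequality in (\ref{cov}), $F$ is a supremum of centered Gaussian variables of variance at most $Ck^{-D}$. From $\e^{F^2/4}\le k^{-1}\sum_j\e^{|X_j^{b'}|^2/4}$ we get $\E F\le C\sqrt{\log b}\le\ell_b/4$. Gaussian concentration gives $\P(H_{b,Q}\ge k)\le\exp(-c\ell_b^2k^D)$. As $\kappa_{b,Q}\le C\ell_b^\nu\e^{\ell_b^2}\mu$, there is a constant $k_0$ such that
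\begin{equation}\label{crowd}
\E\big[\kappa_{b,Q}\1\{H_{b,Q}\ge k\}\big]\le C\exp(-c\ell_b^2k^D)\,\mu\qquad\mbox{for all }k\ge\max(k_0,b'/b).
\end{equation}

\smallskip
{\it Step 4: the terms with $|Q|=b'>b$.} Let $N$ be as in (\ref{far}). Then $N\ge b'^\eta\ge k_0$. For $b>b_1$, split $\kappa_{b,Q}$ according to the events $\{H_{b,Q}\le N\}$ and $\{2^{l-1}N<H_{b,Q}\le2^lN\}$, $l\ge1$. By (\ref{far}) and (\ref{crowd}), Lemma \ref{cox} applies to the pieces with parameters $N$ and $2^lN$. For $b=b_1$ no splitting is needed, since $|\kappa_{b,Q}|\le Cb'\le CN$. Distinct blocks of the same length are independent. Hence
$$
\Pi\Big[\sum_{|Q|=b'}\kappa_{b,Q}\Big]\preceq CN^{1-\theta/\beta}\,\Pi^*\preceq Cb'^{-\eta(\theta/\beta-1)}\,\Pi^* .
$$
These coefficients are summable over the pairs of scales $b<b'$.

\smallskip
{\it Step 5: the terms with $|Q|=b$.} Write $\kappa_Q$ and $H_Q$ for $\kappa_{b,Q}$ and $H_{b,Q}$. The scale $b_1$ is covered by Lemma \ref{cox} with $N=1$. The other scales do not give summable coefficients, so they must be treated together. Divide them into a bounded number of classes, in each of which consecutive values of $\ell_b^2$ have ratio at least $32$. By (R2) it suffices to treat one class. From now on, all blocks have lengths in this class.

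Call $Q$ active if $H_Q\ge1$. This has probability at most $Cb\,\e^{-\ell_b^2/16}$. Consider
$$
\kappa_Q':=\kappa_Q\1\{H_Q\ge k_0\}+\1\{Q\mbox{ is active}\}\sum_{Q'\subsetneq Q}\kappa_{Q'} .
$$
This measure depends only on $(\varepsilon_j)_{j\in Q}$, and its mass is at most $Cb\log b$. The sum over $Q'$ is bounded by $C\ell_b^\nu\e^{\ell_b^2/32}\mu$. Together with (\ref{crowd}), this gives $\E\kappa_Q'\le C\e^{-c\ell_b^2}\mu$. Lemma \ref{cox} applies with $N=b\log b$, and the resulting coefficients are summable in $b$. Thus $\Pi[\sum_Q\kappa_Q']\preceq C\Pi^*$.

What is left is the sum of the conditionally independent variables $U_Q:=\Pi[\kappa_Q\1\{H_Q<k_0\}]$ over the maximal active blocks. Put $J_Q:=\Pi^*[(I\cap Q)\times A_{|Q|}]$, with the $J_Q$ independent. Lemma \ref{cox} with $N=1$ gives $U_Q\preceq C_1J_Q$.

Define $V_Q$ recursively. If $Q$ is active, $V_Q:=U_Q$. Otherwise $V_Q$ is the sum of the $V_{Q'}$ over the blocks $Q'\subset Q$ of the next smaller length, an empty sum being $0$. These $V_{Q'}$ are independent and symmetric. Put $p_b:=b\,\gamma(A_b)$. We show by induction that
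\begin{equation}\label{induct}
V_Q\preceq C_1\exp\Big\{\sum_{b\le|Q|}p_b\Big\}\sum_{Q'\subset Q}J_{Q'} .
\end{equation}
Let $|Q|=b$ and $W:=\sum_{Q'\subsetneq Q}J_{Q'}$. Let $C_2\ge C_1$ be the constant in (\ref{induct}) for the next smaller length, or $C_2=C_1$ if there is none. For a test function,
\begin{align*}
\E\Phi(V_Q)&\le\E\Phi(C_1J_Q)+\E\Phi(C_2W)\\
&\le\E\Phi(C_2\e^{p_b}J_Q)+\e^{-p_b}\E\Phi(C_2\e^{p_b}W)\ \le\ \E\Phi\big(C_2\e^{p_b}(J_Q+W)\big).
\end{align*}
For the last inequality, note that $\P(J_Q=0)\ge\e^{-p_b}$, and apply Jensen's inequality to $W$ on $\{J_Q\ne0\}$. This proves (\ref{induct}).

Now $\sum_bp_b\le C$, and almost surely only finitely many blocks are active. Sum (\ref{induct}) over the blocks of length $b$ and let $b\to\infty$. By Fatou's lemma the remaining sum is dominated by $C\Pi^*$. Hence $\Pi[\kappa]\preceq C\Pi^*$. \eop

\noindent{\it Proof of Theorem \ref{main}.} The full sum is $p^{-1}$ times the expectation over $I$ of $\sum_{i\in I}f_i(X_i)$. By (R1) it suffices to treat a fixed $I$. Write
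$$
\sum_{i\in I}f_i(X_i)=\sum_{i\in I}\E[f_i(X_i)|Y]+\sum_{i\in I}\big(f_i(X_i)-\E[f_i(X_i)|Y]\big).
$$
By Lemma \ref{reduction}(iii) we can realize $L$ as $Y+Y'$, with $Y'$ Gaussian and independent of $Y$. Then $\E[f_i(X_i)|Y]=\E[g_i^1(L_i)|Y]$. So the first sum is dominated by $CM$, by (R1) and Lemma \ref{smooth}. Given $Y$, the second sum has independent centered terms. By symmetrization it is dominated by $2\sum_{i\in I}r_if_i(X_i)$, and hence by $CM$ in view of Lemma \ref{signs}. Rule (R2) ends the proof. \eop

Theorem \ref{main} contains its own maximal version. Put $S_k:=\sum_{i\le k}f_i(X_i)$, and apply the theorem in $\B^n$ to the functions $(f_i\1\{k\ge i\})_{k\le n}$. L\'evy's inequality then gives
\begin{equation}\label{max}
\E^{1/p}\max_{k\le n}\|S_k\|^p\le C\,\E^{1/p}\|M\|^p\qquad(p\ge1),
\end{equation}
with $C$ independent of $p$. We record two consequences.

\begin{cor}\label{matrix}
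Under the assumptions of Theorem \ref{main}, let the $f_i$ take values in the symmetric $d\times d$ matrices. For $p\ge2$ and $q:=p+\log d$,
$$
\E^{1/p}\max_{k\le n}\|S_k\|^p\le C\sqrt q\,\Big\|\sum_{i=1}^n\E f_i(Z)^2\Big\|^{1/2}+Cq\,p^{1/\beta}\Big(\sum_{i=1}^n\E\|f_i(Z)\|^p\Big)^{1/p},
$$
where $C$ depends only on $\nu,K,D,m,\beta$.
\end{cor}

\pf By Chen {\it et al.} (2012, Theorem A.1), independent symmetrically distributed symmetric matrices satisfy
$$
\E^{1/p}\|M\|^p\le C\sqrt q\,\Big\|\sum_i\E M_i^2\Big\|^{1/2}+Cq\,\E^{1/p}\max_i\|M_i\|^p .
$$
Applying (\ref{sharp}) to $f_iv$, $v\in\R^d$, gives $\E M_i^2\le C\E f_i(Z)^2$. Applying it to $f_i$ gives $\E\|M_i\|^p\le(Cp^{1/\beta})^p\E\|f_i(Z)\|^p$. Now use (\ref{max}). \eop

\begin{cor}\label{same}
Assume (\ref{MA}), and let $f\in\LL^2$ have Hermite rank at least $m>1/D$. Then
$$
\E\max_{k\le n}\Big\|\sum_{i=1}^kf(X_i)\Big\|\le C\sqrt n\,\mathcal N(f),\qquad
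\mathcal N(f):=\sup_{k\ge1}\frac1{\sqrt k}\,\E\Big\|\sum_{i=1}^kr_if(Z_i)\Big\|,
$$
where $C$ depends only on $\nu,K,D,m$.
\end{cor}

\pf We adapt the usual proof of the multiplier inequality (Ledoux and Talagrand, 1991, Section 10.1). Take $\beta=\beta_*/2$. Both $\xi f(Z)$ and $\xi f^\sharp(Z)$ have the form $r\,wf(V)$ with $w\ge0$ and
$$
\P(w>t,\,V\in\d x)\le q(t)\gamma(\d x),\qquad q(t):=t^{-3/2}\sup_{v\ge t}v^{3/2}\e^{-v^\beta}.
$$
For the second variable, take $v=t\e^{|x|^2/6}$. By (\ref{onepoint}), the sum $\sum_{i\le n}r_i\1\{w_i>t\}f(V_i)$ of independent copies is dominated by $\e$ times a sum of a Poisson number, with mean $nq(t)$, of copies of $rf(Z)$. Its expected norm is thus at most $\e\sqrt{nq(t)}\,\mathcal N(f)$. Integrate over $t>0$, note that $\sqrt q$ is integrable, and use (\ref{max}). \eop

\begin{rem}{\rm
Almost sure bounds transfer as well. Let (\ref{MA}) hold for all $i\ge1$, put $S_n^*:=\sum_{i\le n}M_i$, and let $0<c_n\to\infty$ satisfy $\E\sup_n\|S_n^*\|/c_n<\infty$. By the zero-one law, $l:=\limsup\|S_n^*\|/c_n$ is a constant. Apply Theorem \ref{main} to the convex functional $(\max_{k\le j\le n}\|S_j\|/c_j-Cl)_+$, and let $n$ and then $k$ tend to infinity. This gives $\limsup\|S_n\|/c_n\le Cl$ almost surely.}
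\end{rem}

\section{A CLT for triangular arrays in Banach spaces}\label{secCLT}

Let $(X_n(k))_{1\le k\le n,\,n\ge1}$ be a triangular array whose rows satisfy (\ref{MA}) with the same $K$ and $D$. Let $f_{k,n}\in\LL^2$ have Hermite rank at least $m>1/D$. We use the two local stationarity assumptions of Bardet and Surgailis (2013):
\begin{itemize}
\item[(A1)] For each $\tau\in(0,1)$, the finite-dimensional distributions of $(X_n([n\tau]+j))_j$ converge to those of a stationary Gaussian process $(W_\tau(j))_{j\in\Z}$.
\item[(A2)] There is a continuous map $\tau\mapsto\phi_\tau$ from $[0,1]$ to $\LL^2$ with $\max_{k\le n}\E\|f_{k,n}(Z)-\phi_{k/n}(Z)\|^2\to0$.
\end{itemize}
Let $M^{(n)}$ be the independent sum that Theorem \ref{main} attaches to $f_{1,n},\dots,f_{n,n}$, for a fixed $\beta<\beta_*$.

\begin{thm}\label{clt}
Assume (A1), (A2) and one of the following conditions:
\begin{enumerate}
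\item[(i)] the sequence $n^{-1/2}M^{(n)}$ is tight in $\B$;
\item[(ii)] $f_{k,n}=f$ for all $k,n$, and $f(Z)$ satisfies the CLT for independent copies in $\B$;
\item[(iii)] $\B$ has type $2$.
\end{enumerate}
Then $T_n:=n^{-1/2}\sum_{k=1}^nf_{k,n}(X_n(k))$ converges in law in $\B$ to a centered Gaussian vector $T$ with
$$
\E\langle y,T\rangle^2=\int_0^1\sum_{j\in\Z}\E\big[\langle y,\phi_\tau(W_\tau(0))\rangle\,\langle y,\phi_\tau(W_\tau(j))\rangle\big]\,\d\tau,\qquad y\in\B^*.
$$
\end{thm}

Condition (ii) places no restriction on the space and involves no entropy.

\medskip
\pf For $\B=\R$ the conclusion is Theorem 1(iii) of Bardet and Surgailis (2013). Besides (A1) and (A2), it requires covariances dominated by $\rho(i-j)$ with $\sum_j|\rho(j)|^m<\infty$, which holds by (\ref{cov}). So $\langle y,T_n\rangle$ has the stated limit for every $y$, and only tightness remains. By Ledoux and Talagrand (1991, Lemma 2.2), it suffices to show that $\E\|T_n\|$ is bounded, and that for each $\delta>0$ there is a finite-dimensional subspace $F$ with $\sup_n\E\,{\rm dist}(T_n,F)\le C\delta$.

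In case (i), the second moments of the terms of $M^{(n)}$ are bounded, by (A2) and (\ref{sharp}). Tightness and the Hoffmann-J{\o}rgensen inequality (Ledoux and Talagrand, 1991, Proposition 6.8) give $\E\|M^{(n)}\|^2\le Cn$. Hence there is $F$ with $\sup_n\E\,{\rm dist}(n^{-1/2}M^{(n)},F)\le\delta$. Apply Theorem \ref{main} with $\Phi=\|\cdot\|$ and with $\Phi={\rm dist}(\cdot,F)$.

In case (ii), $rf(Z)$ also satisfies the CLT. The same argument shows that $\mathcal N(f)<\infty$, and that $\mathcal N(f)\le\delta$ in a suitable quotient $\B/F$. Apply Corollary \ref{same} in $\B$ and in $\B/F$.

In case (iii), the family $(f_{k,n})$ is relatively compact in $\LL^2$ by (A2). So there is $F$ with $\E\,{\rm dist}(f_{k,n}(Z),F)^2\le\delta^2$ for all $k,n$. The type $2$ constant of $\B/F$ does not exceed that of $\B$. Now (\ref{sharp}) and Theorem \ref{main} give both bounds. \eop

\section{Optimality of the moment bound}\label{optimal}

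Consider the stationary scalar case of (\ref{MA}) with
\begin{equation}\label{example}
a_{ij}=c_D(1+|i-j|)^{-(1+D)/2},
\end{equation}
where $c_D$ normalizes the variance. If $mD\le1$ and $f$ has Hermite rank exactly $m$, then $n^{-1}{\rm Var}\sum_{i\le n}f(X_i)\to\infty$. So the condition $mD>1$ in Theorem \ref{main} is necessary. The next statement concerns its other features.

\begin{prop}\label{opt}
Let $mD>1$.
\begin{enumerate}
\item[(i)] For the process (\ref{example}), inequality (\ref{mainineq}) fails for every $\beta>\beta_*$, already for $\B=\R$ and one bounded function $f_i=f$.
\item[(ii)] For the process (\ref{example}), it fails for every $\beta>0$ if the terms $\xi_i'f_i^\sharp(Z_i')$ are omitted.
\item[(iii)] If $D<1/2$, it fails for every $\beta>0$ when (\ref{MA}) is replaced by the bound $|\Cov(X_i,X_j)|\le(1+|i-j|)^{-D}$ for jointly Gaussian standard variables.
\end{enumerate}
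\end{prop}

\pf Smooth compactly supported functions are dense in $L^2(\gamma)$. So their first $m+1$ Hermite coefficients can be prescribed. Fix such a function $f$ of rank $m$ with $\E f(Z+h)\sim h^m$ as $h\to0$.

\smallskip
(i) We may assume $\beta\le1$. Let $0<s<(1-D)/(2m-2)$ and $p:=n^{D-2s}$, which tends to infinity. Shift each of $\varepsilon_1,\dots,\varepsilon_n$ by $n^{-s-(1-D)/2}$. The squared length of this shift is $p$, and it moves every $X_i$ by a positive amount of exact order $n^{-s}$. The likelihood ratio has norm $\e^{p/(2p-2)}$ in $L^{p/(p-1)}$. H\"older's inequality gives
$$
\E^{1/p}\Big|\sum_{i=1}^nf(X_i)\Big|^p\ge cn^{1-ms}.
$$
On the other hand, $f$ and $f^\sharp$ are bounded. By the contraction principle and the moment estimate of Hitczenko {\it et al.} (1997) for variables with log-convex tails,
$$
\E^{1/p}|M|^p\le C\big(\sqrt{pn}+n^{1/p}p^{1/\beta}\big).
$$
Our choice of $s$ gives $\sqrt{pn}=o(n^{1-ms})$. Therefore (\ref{mainineq}) forces $\beta\le(D-2s)/(1-ms)$. Letting $s$ tend to either end of its range yields $\beta\le\beta_*$.

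\smallskip
(ii) A bounded function orthogonal to all functions of rank at least $m$ is a polynomial, hence constant. By the Hahn-Banach theorem, functions of rank at least $m$ are dense among the centered elements of $L^1(\gamma)$. Without the terms $f_i^\sharp$, both sides of (\ref{mainineq}) with $\Phi=|\cdot|$ are continuous for the $L^1(\gamma)$ norm. The inequality would then extend to $f_i(x)=x$ and give $n^{1-D/2}\le C\sqrt n$, which is false.

\smallskip
(iii) Random choice gives unit vectors $v_1,\dots,v_n\in\R^d$ with $d\le Cn^{2D}\log n$ and $|\langle v_i,v_j\rangle|\le n^{-D}$ for $i\ne j$. Let $X_i:=\langle v_i,G\rangle$, with $G$ standard Gaussian in $\R^d$. Take $\B=\R^n$ with basis $(e_i)$, $f_i:=fe_i$, and
$$
\Phi(y):=\sup_{|g|\le n}\Big|\sum_{i=1}^ny_if(\langle v_i,g\rangle)\Big|.
$$
Choosing $g=G$ shows that the left side of (\ref{mainineq}) is at least $cn$. The ball $\{|g|\le n\}$ has a $1/n$-net with at most $(3n^2)^d$ points. Hoeffding's inequality for the signs of the coordinates of $M$ gives $\E\Phi(M)\le C\sqrt{nd\log n}=o(n)$. \eop

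\section{Applications of Theorems \ref{main} and \ref{clt}}\label{appl}

\subsection{Gram matrices of long memory designs}

Least squares estimation on a growing dictionary requires the empirical Gram matrix to be close to its mean. Let $\varphi:\R^\nu\to\R^d$ satisfy $\E\varphi(Z)\varphi(Z)^\intercal=\Id$ and $|\varphi|^2\le U$, so that $d\le U$. Put $\hat G_n:=n^{-1}\sum_{i\le n}\varphi(X_i)\varphi(X_i)^\intercal$. For independent data, the usual sufficient condition for consistency is $U\log d=o(n)$. Under (\ref{MA}) the sample mean can fluctuate as if there were only $n^D$ observations. Nevertheless, the condition changes only by logarithmic factors, however small $D$ is.

\begin{prop}
Assume (\ref{MA}). Let $m>1/D$, $0<\beta<\beta_*$ and $p:=2+\log(nU)$. Then
$$
\E\|\hat G_n-\Id\|\le C\Big(\sqrt{\frac{Up}{n}}+\frac{p^{1+1/\beta}(U+p^m)}{n}+\frac{p^{m/2}}{n^{D/2}}\Big).
$$
In particular, $\E\|\hat G_n-\Id\|\to0$ if $U(\log n)^{1+1/\beta}=o(n)$.
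\end{prop}

\pf Write $\varphi\varphi^\intercal=\Id+\sum_{1\le|k|<m}J_kH_k/k!+f$, where the $H_k$ are the product Hermite polynomials and $f$ has rank at least $m$. For a unit vector $v$, the function $\langle v,\varphi\rangle^2$ has mean $1$ and is bounded by $U$. By H\"older's inequality,
$$
\|J_k\|\le U^{1/p}\,\E^{1/p}|H_k(Z)|^p\le Cp^{|k|/2}.
$$
By (\ref{cov}), ${\rm Var}\sum_iH_k(X_i)\le Cn^{2-D}$. This accounts for the last term. Bessel's inequality gives $\E f(Z)^2\le\E(\varphi\varphi^\intercal)(Z)^2\le U\Id$. Also $\E^{1/p}\|f(Z)\|^p\le U+Cp^m$. Corollary \ref{matrix} gives the first two terms. \eop

\subsection{Locally stationary Gaussian processes with long memory}

Bardet and Surgailis (2013, Section 5.2) study processes
$$
X_{t,n}=\sum_{j\in\Z}a_{t,n}(j)\varepsilon_{t-j},\qquad |a_{t,n}(j)|\le K\max(1,|j|)^{\alpha-1}.
$$
We take $0<\alpha<1/2$. Let $Y_n(k):=(X_{k+1,n},\dots,X_{k+\nu,n})^\intercal$ have covariance $\Sigma_{k,n}$, and suppose that $\|\Sigma_{k,n}^{-1}\|$ is bounded. Then $X_n(k):=\Sigma_{k,n}^{-1/2}Y_n(k)$ satisfies (\ref{MA}) with $D=1-2\alpha$. So Theorem \ref{main} and its corollaries hold under the rank condition $m(1-2\alpha)>1$ of their CLT. No continuity of the coefficients in $t$ is needed, and abrupt changes of the memory parameter are allowed.

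For example, let the $f_{k,n}$ be real valued, uniformly bounded and of rank at least $m$. Apply Corollary \ref{matrix} with $p=2+4\log n$, Markov's inequality and a union bound. With probability at least $1-n^{-2}$, all intervals $J\subset\{1,\dots,n\}$ satisfy
$$
\Big|\sum_{k\in J}f_{k,n}(X_n(k))\Big|\le C\big(\sqrt{|J|\log n}+(\log n)^{1+1/\beta}\big).
$$
When $\alpha<1/4$, this covers local increment ratio statistics uniformly in location and bandwidth. Indeed, their centered summands are bounded and even, and hence have rank at least $2$.

If the coefficients also satisfy the convergence conditions of Proposition 3 of Bardet and Surgailis (2013), then (A1) holds, as shown in its proof. Theorem \ref{clt}(iii) then extends that proposition from real valued functions to functions with values in any separable space of type $2$. Theorem \ref{clt}(ii) covers a fixed function of the standardized vectors in any separable Banach space.

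\begin{thebibliography}{99}

\bibitem{Arc} Arcones, M.A. (1994) Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\em Ann. Probab.} {\bf 22}, 2242--2274.

\bibitem{BS} Bardet, J.-M. and Surgailis, D. (2013) Moment bounds and central limit theorems for Gaussian subordinated arrays. {\em J. Multivariate Anal.} {\bf 114}, 457--473. arXiv:1104.4732.

\bibitem{BH} Ben Hariz, S. (2026) A functional Breuer-Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

\bibitem{BM} Breuer, P. and Major, P. (1983) Central limit theorems for non-linear functionals of Gaussian fields. {\em J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem{Buch} Buchsteiner, J. (2016) The function-indexed sequential empirical process under long-range dependence. arXiv:1603.06760.

\bibitem{CGT} Chen, R.Y., Gittens, A. and Tropp, J.A. (2012) The masked sample covariance estimator: an analysis using matrix concentration inequalities. {\em Inf. Inference} {\bf 1}, 2--20.

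\bibitem{CDP} Chen, W.-K., Dafnis, N. and Paouris, G. (2015) Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\em Adv. Math.} {\bf 280}, 643--689.

\bibitem{DT} Dehling, H. and Taqqu, M.S. (1989) The empirical process of some long-range dependent sequences with an application to $U$-statistics. {\em Ann. Statist.} {\bf 17}, 1767--1783.

\bibitem{HMO} Hitczenko, P., Montgomery-Smith, S.J. and Oleszkiewicz, K. (1997) Moment inequalities for sums of certain independent symmetric random variables. {\em Studia Math.} {\bf 123}, 15--42.

\bibitem{KLS} Klein, A., Landau, L.J. and Shucker, D.S. (1982) Decoupling inequalities for stationary Gaussian processes. {\em Ann. Probab.} {\bf 10}, 702--708.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991) {\em Probability in Banach Spaces}. Springer, Berlin.

\bibitem{MPZ} Mansanarez, P., Poly, G. and Zheng, G. (2026) Breuer-Major-Donsker invariance principle. arXiv:2607.11469.

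\bibitem{MSS} Marcus, A.W., Spielman, D.A. and Srivastava, N. (2015) Interlacing families II: Mixed characteristic polynomials and the Kadison-Singer problem. {\em Ann. of Math.} {\bf 182}, 327--350.

\bibitem{MZ} Milesis, D. and Zheng, G. (2026) $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer-Major-Donsker principles. arXiv:2610.09404.

\bibitem{NTV} Nazarov, F., Treil, S. and Volberg, A. (2003) The $Tb$-theorem on non-homogeneous spaces. {\em Acta Math.} {\bf 190}, 151--239.

\bibitem{NN} Nourdin, I. and Nualart, D. (2020) The functional Breuer-Major theorem. {\em Probab. Th. Rel. Fields} {\bf 176}, 203--218.

\bibitem{Pis} Pisier, G. (1986) Probabilistic methods in the geometry of Banach spaces, in: {\em Probability and Analysis}, Lecture Notes in Math. {\bf 1206}, Springer, Berlin, pp. 167--241.

\bibitem{Sou} Soulier, Ph. (2001) Moment bounds and central limit theorem for functions of Gaussian vectors. {\em Statist. Probab. Lett.} {\bf 54}, 193--203.

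\bibitem{Taq} Taqqu, M.S. (1977) Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. {\em Z. Wahrsch. verw. Gebiete} {\bf 40}, 203--238.

\bibitem{vH} van Handel, R. (2025) On the subgaussian comparison theorem. Preprint.

\end{thebibliography}
\end{document}
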